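\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mm}{\overline{\mathcal{M}}}
\newcommand{\hh}{\overline{\mathcal{H}}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\df}{\mathsf{d}}
\newcommand{\Car}{\mathsf{C}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Toric rank and $p$-rank of twisted canonical divisors]
{Toric rank and $p$-rank on the moduli space of twisted canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farkas and Pandharipande proved that the components of the space of twisted
canonical divisors in $\mm_{g,n}$ have dimension $2g-3+n$, apart from the
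closures of the holomorphic strata, which have dimension $2g-2+n$. We refine
their theorem to a bound for every closed subvariety, in every characteristic:
if all its curves have toric rank at most $t$, its dimension is at most
$g-3+n+t$, respectively $g-2+n+t$.

In characteristic $p$, the bound is attained for every $t$ and gives the
dimension of every component of every $p$-rank stratum. We obtain these
dimensions for twisted $k$-canonical divisors for all $k\geq 1$ and all $p$.
We also determine exactly which $p$-ranks occur for nonsingular curves
carrying a differential with prescribed zeros and poles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Canonical divisors}
We work over an algebraically closed field of characteristic $p\geq 0$.
Subvarieties of moduli stacks are always closed and irreducible. Fix $k\geq 1$,
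a pair $(g,n)$ with $2g-2+n>0$, and integers
$$\mu=(m_1,\ldots,m_n)\, ,\qquad \sum_{i=1}^n m_i=k(2g-2)\, .$$
Let $\cH^k_g(\mu)\subset\cM_{g,n}$ be the locus of $[C,P_1,\ldots,P_n]$ with
$\omega_C^k\cong\OO_C(\sum m_iP_i)$, and let $\hh^k_g(\mu)$ be its closure in
$\mm_{g,n}$. We omit $k$ when $k=1$. In that case, $\mu$ is {\em holomorphic}
if all $m_i\geq 0$, and {\em strictly meromorphic} otherwise.

Farkas and Pandharipande \cite{FP} introduced a larger compactification
$\tH_g(\mu)$. Their main theorems state that, over $\mathbb{C}$, its
components have dimension $2g-3+n$, except that for holomorphic $\mu$ the
components of $\hh_g(\mu)$ have dimension $2g-2+n$. We will show that this is
the last of a sequence of $g+1$ dimension statements, indexed by the toric
rank or by the $p$-rank.

\subsection{Twists}
Let $C$ be a connected nodal curve with dual graph $\Gamma_C$. A half-edge $h$
determines a vertex $v(h)$ and a point $q_h$ of the normalization. A
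{\em twist} is a collection of integers $a=(a_h)$ for which there is an
integer valued {\em height function} $\gamma$ on the vertices satisfying
$$a_h+a_{h'}=0\, ,\qquad
\operatorname{sign}(a_h)=\operatorname{sign}\big(\gamma(v(h))-\gamma(v(h'))\big)$$
for every edge $(h,h')$. Equivalently, $I=-a$ satisfies the four conditions of
\cite[Section 0.3]{FP}. A node is {\em twisted} if $a_h\neq 0$. Its
{\em upper} branch is the one with $a_h>0$.

Let $\nu:C_a\to C$ be the normalization of the twisted nodes. A line bundle
$L$ on $C$ is {\em twisted trivial} via $a$ if
$$\nu^*L\cong\OO_{C_a}\Big(\sum_h a_hq_h\Big)\, .$$
The space $\tH^k_g(\mu)\subset\mm_{g,n}$ consists of the curves on which
$\omega_C^k(-\sum m_iP_i)$ is twisted trivial via some twist.

\subsection{Toric rank}
The toric rank of the generalized Jacobian of $C$ is $h^1(\Gamma_C)$. For a
subvariety $Z\subset\mm_{g,n}$, let $t(Z)$ be the largest toric rank of a
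curve in $Z$.

\begin{theorem}\label{toric}
In any characteristic, every subvariety $Z\subset\tH_g(\mu)$ satisfies
$$\dim Z\leq g-2+n+t(Z)\, .$$
If $\mu$ is strictly meromorphic, or if $Z$ lies in the boundary, then
$$\dim Z\leq g-3+n+t(Z)\, .$$
\end{theorem}

The upper bounds of \cite{FP} follow from $t(Z)\leq g$. At the other extreme,
Theorem \ref{toric} bounds complete families of twisted canonical divisors of
compact type.

\subsection{The $p$-rank}
Let $p>0$. The {\em $p$-rank} of a stable curve $C$ is the dimension over
$\FF_p$ of the space of Frobenius invariants in $H^1(C,\OO_C)$. It is the sum
of $h^1(\Gamma_C)$ and the $p$-ranks of the normalized components. For
$0\leq f\leq g$, let
$$V_f\subset\mm_{g,n}$$
be the closed locus of $p$-rank at most $f$.

\begin{theorem}\label{holo}
If $\mu$ is holomorphic, every component of $\tH_g(\mu)\cap V_f$ has generic
$p$-rank $f$ and dimension $g-2+n+f$ or $g-3+n+f$. The components of the first
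kind are those which meet $\cM_{g,n}$, and their union is
$\hh_g(\mu)\cap V_f$. Every irreducible component of $\cH_g(\mu)$ contains
curves of every $p$-rank.
\end{theorem}

\begin{theorem}\label{mero}
If $\mu$ is strictly meromorphic, $\tH_g(\mu)\cap V_f$ is nonempty of pure
dimension $g-3+n+f$, and every component has generic $p$-rank $f$.
\end{theorem}

In positive characteristic, Theorem \ref{toric} is therefore optimal for every
value of the toric rank. Moreover, every component of $\tH_g(\mu)$ is
generically ordinary.

In the strictly meromorphic case, a $p$-rank stratum can lie entirely in the
boundary. We determine when this happens.

\begin{theorem}\label{exist}
Let $g\geq 1$ and $0\leq f\leq g$. There is a nonsingular curve of $p$-rank
$f$ in $\cH_g(\mu)$ if and only if none of the following holds:
\begin{enumerate}
\item[(i)] the negative parts of $\mu$ have sum $-1$,
\item[(ii)] $f=0$, $g=1$, and the nonzero parts of $\mu$ are $p^j$ and $-p^j$,
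\item[(iii)] $f=0$, $g=p=2$, and the nonzero parts of $\mu$ are $4$ and $-2$.
\end{enumerate}
\end{theorem}

\subsection{Higher $k$}
The dimension formulas extend to all $k$, including multiples of $p$.

\begin{theorem}\label{allk}
Let $p>0$ and $k\geq 1$. Every component of $\tH^k_g(\mu)\cap V_f$ has
dimension $g-3+n+f$, with one exception: if all $m_i$ are non-negative
multiples of $k$, then $\hh_g(\mu/k)\cap V_f$ is a union of components of
dimension $g-2+n+f$.
\end{theorem}

Theorem \ref{toric} also holds for all $k$, provided ``strictly meromorphic''
is read as ``some $m_i\leq -k$''. We do not determine the optimal form of the
toric bound in characteristic $0$, nor in general for $k\geq 2$ when all
$m_i>-k$.

\subsection{Related work}
Three lines of work are relevant.
\begin{enumerate}
\item[$\bullet$] In characteristic $0$, the dimension theorem of \cite{FP}
rests on a tangent space calculation of Polishchuk \cite{Pol}, and was
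extended to all $k$ by Schmitt \cite{Sch}. The closure $\hh_g(\mu)$ was
characterized in \cite{BCGGM}, and the conjecture in the Appendix of \cite{FP}
was proven in \cite{BHPSS,HS}. Grushevsky, Holmes, and M\"oller \cite{GHM}
prove smoothness of the strata when $p$ exceeds the sum of the positive parts
of $\mu$, and find generically nonreduced components for $p=2$. Our arguments
do not use the tangent spaces of the strata.

\vspace{5pt}
\item[$\bullet$] The dimensions of the $p$-rank strata are due to Faber and
van der Geer \cite{FvdG} for $\mm_g$, and to Glass and Pries \cite{GP} and
Pries and Zhu \cite{PZ} for hyperelliptic curves. These results correspond to
$\mu=(1,\ldots,1)$ and to one component for $\mu=(2g-2)$. From \cite{FvdG} we
take the strategy of cutting a complete family with the boundary. By itself,
the strategy loses a dimension in the meromorphic case, because $\tH_g(\mu)$
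has boundary components as large as its interior.

\vspace{5pt}
\item[$\bullet$] Chen \cite{Ch1,Ch2} used relations among positive divisor
classes to show that strictly meromorphic strata contain no complete curves.
We use his idea with the boundary terms retained (compare \cite{Sau}). Their
signs produce a degeneration which regains the lost dimension.
\end{enumerate}

\section{Degenerations of twists}

\subsection{Limits and smoothings}
The following two lemmas are the arguments of \cite[Section 1]{FP}, written so
as to apply in any characteristic.

\begin{lemma}\label{limit}
Let $\cX$ be a nodal curve over a complete discrete valuation ring $R$ with
algebraically closed residue field. Let $L$ be a line bundle with a
trivializing section $s$ on the generic fiber, and let $-\gamma(v)$ be the
order of $s$ along the component $v$ of the special fiber. Then $L$ is twisted
trivial on the special fiber, via a twist which has height function $\gamma$
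and vanishes at the nodes which persist.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer. At a nonsingular point of the special fiber,
$s$ is a power of $\varpi$ times a generator of $L$. The same holds at a
persistent node, since the values of $s$ on the two branches agree along the
node. At a node $xy=\varpi^e$, the Cartier divisor of $s$ is supported on the
two branches, so
$$s=\varpi^{-\gamma(v(h))}\,x^{a_h}\cdot(\text{generator})\, ,
\qquad \gamma(v(h))-\gamma(v(h'))=ea_h\, ,$$
where $x$ is the coordinate on the branch $h$. The restrictions of
$\varpi^{\gamma(v)}s$ to the components glue at the untwisted nodes and have
divisor $\sum a_hq_h$.
\end{proof}

\begin{lemma}\label{smoothing}
A twisted trivial line bundle on $C$ is a limit of trivial line bundles on a
smoothing of $C$.
\end{lemma}

\begin{proof}
After scaling $\gamma$, we have $\gamma(v(h))-\gamma(v(h'))=ea_h$ with a
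positive integer $e$ for each edge. Fix coordinates $x,y$ on the branches of
each node, and choose a smoothing with local equations $xy=c\varpi^e$. The
nonzero constants $c$ can be prescribed independently. The divisor
$T=-\sum\gamma(v)C_v$ is Cartier, with local equation
$\varpi^{-\gamma(v(h))}x^{a_h}$. The bundle $\OO(T)|_C$ is obtained from
$\OO_{C_a}(\sum a_hq_h)$ by gluing the generators $x^{-a_h}$ and
$c^{-a_h}y^{a_h}$ at the twisted nodes. As the constants vary, all gluings
occur.
\end{proof}

\begin{proposition}\label{lower}
The locus $\tH^k_g(\mu)$ is closed, and its components have dimension at least
$2g-3+n$.
\end{proposition}

\begin{proof}
We use the relative Picard space, as in \cite{BHPSS}. Over an \'etale chart of
$\mm_{g,n}$, it is smooth of relative dimension $g$. The closure $\overline E$
of its zero section has pure dimension $3g-3+n$. By Lemmas \ref{limit} and
\ref{smoothing}, $\overline E$ consists of the twisted trivial bundles. Hence
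$\tH^k_g(\mu)$ is the intersection of $\overline E$ with the section
$\omega^k(-\sum m_iP_i)$, and this section is locally defined by $g$
equations.
\end{proof}

\subsection{The defect}\label{defsec}
Let $[C,P_1,\ldots,P_n]\in\tH^k_g(\mu)$ via a twist $a$. A {\em piece} is a
connected component $X$ of $C_a$. Its {\em legs} are the markings and the
branches of twisted nodes which lie on it. For the leg $h$ of the $i$th
marking, put $q_h=P_i$ and $a_h=m_i+k$. Each piece is a stable pointed curve
on which
$$L_X=\omega_X^k\Big(\sum_{\text{legs}}(k-a_h)q_h\Big)$$
is trivial. If a vertex $v$ has genus $g_v$ and valence $n_v$, the numbers
$a_h$ of its legs have sum $k(2g_v-2+n_v)>0$. Therefore
\begin{equation}\label{posleg}
\text{every vertex carries a leg with } a_h>0\, .
\end{equation}
A leg with $a_h\leq 0$ is a {\em pole}, and a piece with a pole is
{\em polar}. The {\em defect} is
$$\df=\#\{\text{untwisted nodes}\}+\#\{\text{polar pieces}\}\, .$$
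The lower branch of a twisted node is a pole. So $\df=0$ exactly when $C$ is
nonsingular and all $m_i>-k$.

Now let $Z\subset\tH^k_g(\mu)$ be a subvariety. Fix a twist for its geometric
generic curve, with graph $\Gamma$ and defect $\df$. Choose a normal
projective variety $S$ and a finite morphism
$$S\to\prod_{v\in\Gamma}\mm_{g_v,n_v}$$
which maps onto $Z$ after gluing. Each piece $X$ extends to a family over $S$.
Choose a trivializing section $s_X$ of $L_X$ on the generic fiber.

Let $D\subset S$ be a prime divisor. Lemma \ref{limit} gives a height function
$\gamma_D$ and a twist on the limit of each piece over the generic point of
$D$. Together with the old twist, these define a twist on the whole limit
curve: for a height function, add a large multiple of the old one to
$\gamma_D$. Let $\df(D)$ be its defect. For a leg $h$, we write $\gamma_D(h)$
for the height of the component containing $q_h$.

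\begin{lemma}\label{jump}
We have $\df(D)\geq\df$. The inequality is strict in each of the following
cases:
\begin{enumerate}
\item[(i)] a nonpolar piece acquires a new node along $D$,
\item[(ii)] a piece has a pole $j$ and a leg $h$ with
$\gamma_D(j)>\gamma_D(h)$.
\end{enumerate}
In case {\rm (ii)}, the number of polar pieces increases. For any two legs
$h,j$ of the same piece, the cotangent line classes on $S$ satisfy
\begin{equation}\label{psi}
a_h\psi_h-a_j\psi_j=\sum_D\big(\gamma_D(j)-\gamma_D(h)\big)\,[D]\, .
\end{equation}
\end{lemma}

\begin{proof}
Untwisted nodes remain untwisted and poles remain poles, so the contribution
of each piece to the defect cannot decrease. In case (i), the new node is
untwisted or creates a pole. In case (ii), the height is not constant on the
limit of the piece. A new piece of minimal height then contains the lower
branch of a twisted node, so it is polar. It differs from the polar piece
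containing $j$.

The pull-back of $L_X$ along the section $q_h$ has class $a_h\psi_h$. The
pull-back of $s_X$ is a rational section with order $-\gamma_D(h)$ along $D$.
Subtracting the same statement for $j$ gives \eqref{psi}.
\end{proof}

\section{Dimension estimates}

\subsection{Complete families}
We use two results which hold in every characteristic.
\begin{enumerate}
\item[(K)] The classes $\psi_i$ on $\mm_{g,n}$ are nef, and
$\psi_i^{\dim Y}\cdot Y>0$ for every subvariety $Y$ which meets $\cM_{g,n}$
(Keel \cite[Theorem 0.4]{Keel}).
\item[(L)] For $g\geq 2$, a complete subvariety of $\cM_g$ has dimension at
most $g-2$ (Diaz \cite{Diaz} in characteristic $0$, Looijenga \cite{Loo} in
general).
\end{enumerate}
The spaces $\cM_{0,n}$, the coarse space of $\cM_{1,1}$, and the fibers of
$\cM_{g,n}\to\cM_{g,1}$ are affine. So (L) implies that complete subvarieties
of $\cM_{g,n}$ have dimension at most $\max(g-1,0)$.

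\subsection{The main estimate}

\begin{proposition}\label{main}
Let $Z\subset\tH^k_g(\mu)$ be a subvariety whose generic curve is twisted
$k$-canonical via a twist of defect $\df$. Then
$$\dim Z+\df\leq g-2+n+t(Z)\, .$$
\end{proposition}

\begin{proof}
We use induction on $\dim Z$ and the notation of Section \ref{defsec}. If
$\df(D)>\df$ for some $D$, the result follows from the estimate for the image
of $D$. Assume therefore that $\df(D)=\df$ for all $D$. This includes the case
$\dim Z=0$.

Let $X$ be a piece, of arithmetic genus $g_X$, with $V_X$ vertices, $E_X$
nodes, and $n_X$ legs. Let $\epsilon_X$ be $1$ if $X$ is polar and $0$
otherwise. Let $d_X$ be the dimension of the image of $S$ in
$\prod_{v\in X}\mm_{g_v,n_v}$.

\vspace{5pt}
\noindent$\bullet$ {\em If $X$ is polar, then $d_X=0$.} Suppose a vertex $v$
of $X$ varies in moduli. Choose a pole $j$ of $X$ and, by \eqref{posleg}, a
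leg $h$ at $v$ with $a_h>0$. By (K), the left side of \eqref{psi} has positive
degree on a general complete intersection curve in $S$. Hence
$\gamma_D(j)>\gamma_D(h)$ for some $D$, contrary to Lemma \ref{jump}(ii).

\vspace{5pt}
\noindent$\bullet$ {\em If $X$ is not polar, then $d_X\leq\max(g_X-1,0)$.} By
Lemma \ref{jump}(i), no vertex of $X$ degenerates along a divisor of $S$.
Since the boundary of $\mm_{g_v,n_v}$ is Cartier, no vertex of $X$ degenerates
at all. By (L),
$$d_X\leq\sum_{v\in X}\max(g_v-1,0)\leq\max(g_X-1,0)\, .$$

We claim that in both cases
\begin{equation}\label{piece}
d_X+\epsilon_X\leq g_X-1+n_X-V_X\, .
\end{equation}
For $g_X\geq 1$, this holds because $n_X\geq V_X+\epsilon_X$ by
\eqref{posleg}. For $g_X=0$, we have $d_X=0$, and $n_X\geq V_X+2$ by
stability.

Adding $E_X$ to the right side of \eqref{piece} gives
$\sum_{v\in X}(g_v-2+n_v)$. After summing over the pieces, we obtain
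\begin{equation}\label{count}
\dim Z+\df\leq\sum_{v\in\Gamma}(g_v-2+n_v)=g-2+n+h^1(\Gamma)\, ,
\end{equation}
and $h^1(\Gamma)\leq t(Z)$.
\end{proof}

\subsection{Lowering the $p$-rank}
Let $p>0$. We will use purity of the $p$-rank \cite{Oort,FvdG}:
\begin{enumerate}
\item[(P)] If $Z$ has generic $p$-rank $f$, then $Z\cap V_{f-1}$ is empty or
of pure codimension $1$ in $Z$.
\end{enumerate}
We recall the standard argument, which applies to stable curves. The Frobenius
invariants of $R^1\pi_*\OO$ form an affine \'etale group scheme over $Z$. The
scheme of independent $f$-tuples in it is affine over $Z$, and is a finite
cover of $Z\setminus V_{f-1}$. So $Z\setminus V_{f-1}\to Z$ is an affine open
immersion, which implies (P).

To show that the $p$-rank does drop, we need the following result. The
$p$-rank of a semiabelian variety $G$ is
$\dim_{\FF_p}\operatorname{Hom}(\boldsymbol{\mu}_p,G)$.

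\begin{lemma}\label{height}
Let $G$ be a semiabelian scheme with abelian generic fiber over a nonsingular
projective curve $B$ over a finite field. If all fibers have the same $p$-rank
$f$, then all fibers are abelian.
\end{lemma}

\begin{proof}
The invariants of the $p$-operation on $\operatorname{Lie}G$ form a finite
\'etale group scheme and span a subbundle of rank $f$. The subbundle
corresponds to a finite flat subgroup $H$ of the Frobenius kernel of $G$,
\'etale locally isomorphic to $\boldsymbol{\mu}_p^f$. The quotient $G_1=G/H$
again has constant $p$-rank. The kernel and cokernel of
$\operatorname{Lie}G\to\operatorname{Lie}G_1$ depend only on $H$ and are
trivial on a finite \'etale cover of $B$. So the Hodge bundles of $G$ and
$G_1$ have the same degree, see also \cite[Lemma 4.12]{Ros}.

Suppose the fiber at $b\in B$ has toric rank $t>0$. Let $\Delta(G)>0$ be the
discriminant of the monodromy pairing at $b$ between the character groups of
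the tori of $G$ and of its dual \cite[Expos\'e IX]{SGA}. The isogeny
$G\to G_1$ has degree $p^t$ on the tori. The dual isogeny is generically
\'etale of $p$-power degree. Since the finite subgroups of the tori lift to
the completed local ring at $b$, the dual isogeny has degree $1$ on the tori.
Functoriality of the pairing gives
$$\Delta(G_1)=p^t\Delta(G)\, .$$

By iteration, we obtain infinitely many pairwise nonisomorphic semistable
abelian varieties over the function field of $B$, with the same dimension and
the same degree of the Hodge bundle. There are only finitely many such
varieties, by the finiteness theorem for heights over global function fields
together with Zarhin's trick \cite[Chapters IX, XI, XII]{MB}.
\end{proof}

We call a subvariety $Z\subset\tH^k_g(\mu)\cap V_f$ {\em large in $V_f$} if
$\dim Z=g-2+n+f$.

\begin{lemma}\label{descent}
No subvariety of $\tH^k_g(\mu)\cap V_f$ has dimension greater than $g-2+n+f$.
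If $Z$ is large in $V_f$, then all $m_i>-k$, the generic curve of $Z$ is
nonsingular of $p$-rank $f$, and $t(Z)=f$. If also $f\geq 1$, then
$Z\cap V_{f-1}$ is nonempty and all its components are large in $V_{f-1}$.
\end{lemma}

\begin{proof}
The toric rank is at most the $p$-rank. So the first two statements follow
from Proposition \ref{main}. A large $Z$ is a component of
$\tH^k_g(\mu)\cap V_f$, and is therefore defined over $\overline{\FF}_p$.
Choose an irreducible complete curve in a finite cover of $Z$ joining a
nonsingular curve to one of toric rank $f\geq 1$. By Lemma \ref{height}, the
$p$-rank is not constant along it. Now apply (P).
\end{proof}

\section{Theorems \ref{toric}, \ref{holo}, and \ref{mero}}

\subsection{Proof of Theorem \ref{toric}}
The generic defect is positive if $Z$ lies in the boundary or if some
$m_i\leq -k$. The result follows, for all $k$, from Proposition \ref{main}.
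\qed

\subsection{Proof of Theorem \ref{holo}}\label{pfholo}
By Proposition \ref{lower} and (P), for all $k$ and $\mu$,
\begin{equation}\label{below}
\text{every component of $\tH^k_g(\mu)\cap V_f$ has dimension}\geq g-3+n+f\, .
\end{equation}
By Lemma \ref{descent}, only two dimensions can occur.

For holomorphic $\mu$, the locus $\cH_g(\mu)$ is cut out by $2g-2$ equations
in the projectivized Hodge bundle over $\cM_{g,n}$. So its components have
dimension at least $2g-2+n$. By (P), every component of $\hh_g(\mu)\cap V_f$
is large. Conversely, every large subvariety meets $\cM_{g,n}$, and so lies in
$\hh_g(\mu)$.

A component of dimension $g-3+n+f$ contained in $V_{f-1}$ would be large in
$V_{f-1}$. It would then lie in $\hh_g(\mu)\cap V_f$, and hence in a larger
component. So all components have generic $p$-rank $f$. The last statement
follows by applying Lemma \ref{descent} repeatedly to a component of
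$\hh_g(\mu)$. \qed

\subsection{Proof of Theorem \ref{mero}}
The dimension follows from \eqref{below} and Theorem \ref{toric}. The generic
$p$-rank follows by comparing $f$ with $f-1$. For nonemptiness, attach $g$
supersingular elliptic tails to a rational curve carrying all the markings.
\qed

\vspace{5pt}
By Proposition \ref{main}, every component in Theorem \ref{mero} has generic
defect $1$. Its generic curve thus has no untwisted node and exactly one polar
vertex. In the language of \cite{FP}, its dual graph is a simple star,
possibly trivial.

\section{Nonsingular curves of given $p$-rank}

\subsection{Gluing}
Throughout this section, $k=1$ and $p>0$. We write $\Car$ for the Cartier
operator. A curve has $p$-rank $0$ exactly when $\Car$ is nilpotent on its
regular differentials.

\begin{lemma}\label{glue}
Let $\mu$ be strictly meromorphic. Suppose $\tH_g(\mu)\cap V_0$ contains a
curve consisting of two nonsingular polar pieces joined at one twisted node.
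Then $\cH_g(\mu)\cap V_0$ is nonempty.
\end{lemma}

\begin{proof}
Take a component of $\tH_g(\mu)\cap V_0$ through the given curve. If the node
persisted, the generic twist would be unchanged, since it is determined by
degrees. The generic defect would then be $2$ rather than $1$.
\end{proof}

For $g\geq 1$ and $b\geq 2$, we call $(g,b)$ {\em good} if
$\cH_g(b+2g-2,-b)$ contains a curve of $p$-rank $0$. The pair $(1,b)$ is good
exactly when $b$ is not a power of $p$. By gluing the zero of one differential
to the pole of another, Lemma \ref{glue} gives
\begin{equation}\label{concat}
(g_1,b) \text{ and } (g_2,b+2g_1) \text{ good}\quad\Longrightarrow\quad
(g_1+g_2,b)\text{ good}.
\end{equation}

\subsection{Genus 2}

\begin{lemma}\label{gtwo}
The pair $(2,b)$ is good if and only if $(p,b)\neq(2,2)$.
\end{lemma}

\begin{proof}
We look for $P\neq Q$ with $(b+2)P-bQ\sim K_C$. Let $p=b=2$. A curve of
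$2$-rank $0$ has no nonzero $2$-torsion class, and so has a unique Weierstrass
point $w$. The relation becomes $2P\sim Q+w$. As $P\neq Q$, the divisor $2P$
moves and is canonical. Then $P=w=Q$, a contradiction.

In the other cases, by \eqref{concat}, we may assume that $b$ or $b+2$ is a
power $r$ of $p$. For $r\geq 4$, Serre \cite{Ser2} proved that there is a
genus $2$ curve over $\FF_{r^2}$ with $r^2+4r+1$ rational points. Its
Frobenius endomorphism is $-r$, so it has $p$-rank $0$ and its rational
divisor classes of degree $0$ are killed by $r+1$. Its quadratic twist has
$r^2-4r+1$ points, and its rational classes are killed by $r-1$. Use the first
curve if $b=r\geq 4$ and the second if $b+2=r\geq 7$. There are more than six
rational points, hence two distinct rational points $P,Q$ with $P+Q\sim K_C$.
Then
$$(b+2)P-bQ-K_C\sim(b+1)(P-Q)\sim 0\, .$$

Only $b=3$ with $p=3$ or $p=5$ remains. Take respectively
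$$y^2=x^6+x\, ,\qquad y^2=x^6+x^4+2x^2+x+3\, .$$
Both sextics are squarefree. On both curves, $\Car(dx/y)=0$ and
$\Car(x\,dx/y)$ is a nonzero multiple of $dx/y$. So the $p$-rank is $0$.
Moreover, if $\omega_w$ is the differential vanishing at a Weierstrass point
$w$, then $\Car\omega_w$ does not vanish at $w$.

The map $C\times C\to\operatorname{Jac}(C)$ given by $5P-3Q-K_C$ has degree
$2\cdot 5^2\cdot 3^2=450$. Its zeros on the diagonal are the six points
$(w,w)$. The multiplicity at $(w,w)$ is the intersection number at the origin
of the parametrized branches $5(P-w)$ and $3(Q-w)$. The branch with
coefficient prime to $p$ is nonsingular, with conormal direction $\omega_w$.
Multiplication by $p$ is Frobenius followed by Verschiebung, and Verschiebung
acts on invariant differentials through $\Car$. Since $\Car\omega_w$ does not
vanish at $w$, the multiplicity is exactly $p$. As $6p<450$, there is a zero
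off the diagonal.
\end{proof}

\subsection{Three curves in characteristic 2}

\begin{lemma}\label{three}
For $p=2$, the pairs $(3,2)$, $(3,4)$, and $(4,2)$ are good.
\end{lemma}

\begin{proof}
Let $\phi(y,z)$ be a quadratic polynomial in which $z^2$ occurs. The plane
quartic with affine equation
$$\phi^2=y^3+z$$
is nonsingular. The line at infinity cuts out a divisor $2B$, and
$\dv(dy)=2B$. The $2$-rank is $0$, since $\Car$ acts by
$z\,dy\mapsto y\,dy\mapsto dy\mapsto 0$. Let $P=(0,0)$.

\vspace{5pt}
\noindent$\bullet$ For $\phi=z^2$, we have $B=2Q$ and $\dv(z)=3P-3Q$. So
$z^2dy$ has divisor $6P-2Q$.

\vspace{5pt}
\noindent$\bullet$ For $\phi=y^2+yz+z^2+y$, let $Q=(0,1)$, and let $A$ be the
divisor $z=y^2+y+1=0$. Substituting $z=y^3+1$ in $\phi+1$ gives
$y^2(y^2+y+1)^2$. We find
$$\dv(z)=2P+A-2B\, ,\qquad \dv(\phi+1)=2Q+2A-3B\, .$$
So $z^4dy/(\phi+1)^2$ has divisor $8P-4Q$.

\vspace{5pt}
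For genus $4$, consider the curve in $\mathbb{A}^3$ defined by
\begin{align*}
F_1&=u^2+x^3+xv+xu+x^2+u+x\, ,\\
F_2&=v^2+x^2u+uv+xv+x^2\, .
\end{align*}
Give $x,u,v$ the weights $4,6,7$. The leading forms $u^2+x^3$ and $v^2+x^2u$
define the monomial curve of the semigroup $\langle 4,6,7\rangle$, which has
five gaps. So one nonsingular point $P$ completes our curve to an integral
curve of arithmetic genus $5$, and $x,u,v$ have poles of orders $4,6,7$ at
$P$. The minors of the Jacobian matrix are
$$u^2+F_1\, ,\qquad v^2+F_1+F_2\, ,\qquad x^4+F_2\, .$$
The origin is therefore the only singular point, and
$$\omega=dx/u^2=du/v^2=dv/x^4$$
generates the dualizing sheaf away from $P$. Eliminating $u$ at the origin
gives $(v+x)^2+xv(v+x)+x^3$ up to terms of order $4$, an ordinary cusp.

The normalization has genus $4$, and $\dv(\omega)=8P-2Q$, where $Q$ lies over
the cusp. The regular differentials have the basis
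$x\omega,u\omega,v\omega,x^2\omega$. The form $\omega$ is exact, and
$dh=r^2\omega$ with $r\neq0$ implies $\Car(h\omega)=r\omega$. Hence $\Car$
acts by
$$x\omega\mapsto u\omega\mapsto v\omega\mapsto x^2\omega\mapsto 0\, ,$$
and the $2$-rank is $0$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}
Case (i) is excluded by the residue theorem. Parts equal to $0$ play no role,
and we discard them. The case $g=1$ with no nonzero parts is clear.

Let $\mu$ be holomorphic and $g\geq 2$. By Theorem \ref{holo}, we need only
show that $\cH_g(\mu)$ is nonempty. Allow the markings to coincide on a
nonsingular curve. The locus $\sum m_iP_i\sim K_C$ is then nonempty, since all
markings may be placed at a hyperelliptic Weierstrass point. As in Section
\ref{pfholo}, its components have dimension at least $2g-2+n$. Its
intersections with the diagonals are strata with fewer markings, which have
smaller dimension.

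Let the negative parts of $\mu$ have sum $-b\leq -2$. By Theorem \ref{mero},
if a $p$-rank occurs in $\cH_g(\mu)$, then so do all larger ones.

For $g=1$ and $n=2$, we need a nonzero $b$-torsion point, which gives
exception (ii). For $g=1$ and $n\geq 3$, the kernel of
$\sum m_iP_i:E^n\to E$ has an identity component of codimension $1$. It is not
a diagonal, so every elliptic curve $E$ occurs.

For $g\geq 2$, all pairs $(g,b)$ are good except when $p=g=b=2$. For $g=2$,
this is Lemma \ref{gtwo}. For $g=3$, apply \eqref{concat} with $g_1=1$ or
$g_1=2$; one of these works unless $p=2$ and $b\in\{2,4\}$. For $g\geq 4$,
apply \eqref{concat} inductively with $g_2=2$; this works unless
$(p,g,b)=(2,4,2)$. Lemma \ref{three} covers the three remaining cases.

A part of $\mu$ can be split into two parts of the same sign by attaching a
rational tail and applying Lemma \ref{glue}. So $p$-rank $0$ occurs for all
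$\mu$ unless $p=g=b=2$. In that case, on the curve $y^2+y=x^5$ of $2$-rank
$0$, the differentials
$$dx/x\, ,\qquad x^2dx\, ,\qquad y\,dx/x^2$$
have types $(4,-1,-1)$, $(2,2,-2)$, and $(3,1,-2)$. Splitting their parts
gives every type except $(4,-2)$. That type does not occur in $2$-rank $0$, by
Lemma \ref{gtwo}. It occurs in $2$-rank $1$, as $x\,dx$ on $y^2+y=x^3+1/x$.
\qed

\section{Twisted $k$-canonical divisors}

\subsection{Abelian vertices}
Let $p>0$. By \eqref{below}, Lemma \ref{descent}, and Theorem \ref{holo},
Theorem \ref{allk} reduces to showing that every large subvariety lies in
$\hh_g(\mu/k)$. We begin with $f=0$. All curves are then of compact type, and
the twist is determined by degrees.

We call a vertex $v$ {\em abelian} if $k$ divides $a_h$ for all markings and
half-edges $h$ at $v$, and
$$\tau_v=\omega_{C_v}\Big(\sum_h(1-a_h/k)\,q_h\Big)$$
is trivial. We will use the following observation.
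\begin{enumerate}
\item[(A)] Under specialization in $\tH^k_g(\mu)\cap V_0$, a vertex is abelian
if and only if all vertices of its limit are abelian.
\end{enumerate}
Indeed, divisibility at the special points of $v$ is equivalent to
divisibility at all special points of the limit. When it holds, the bundles
$\tau_v$ define a $k$-torsion section of the family of Jacobians. Since the
$p$-rank is $0$, the order of the section is prime to $p$. So it vanishes
everywhere or nowhere.

Call a vertex {\em polar} if $a_h\leq 0$ for some marking or half-edge at $v$.
Put $e(v)=g_v-3+n_v$ if $v$ is polar, and $e(v)=g_v-2+n_v$ otherwise. A
subvariety $W\subset\tH^k_g(\mu)\cap V_0$ determines, as in Section
\ref{defsec}, a subvariety $W_v\subset\mm_{g_v,n_v}$ for each vertex of its
generic curve. Proposition \ref{main} and the identity in \eqref{count} give
\begin{equation}\label{tight}
\dim W\leq\sum_v\dim W_v\leq\sum_ve(v)=g-2+n-\#\{\text{polar vertices}\}\, .
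\end{equation}
We call $W$ {\em tight} if equality holds throughout. Then $W$ is the image of
the whole product $\prod W_v$, and $\dim W_v=e(v)$.

\subsection{Two constraints on complete families}

\begin{lemma}\label{torsion}
Let $\pi:\cX\to B$ be a nonconstant family of stable genus $2$ curves of
compact type over a nonsingular projective curve, with nonsingular generic
fiber. Let $\tau$ be a line bundle on $\cX$ of finite order prime to $p$,
nontrivial on the fibers. Then $\tau$ is nontrivial on both components of some
reducible fiber.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\delta$ be the degrees of the Hodge bundle and of the
boundary. Mumford's relations in genus $2$, which specialize to every
characteristic, give $\delta=5\lambda$ and $\omega_\pi^2=7\lambda$. By
Riemann--Roch, $N=\pi_*(\omega_\pi\otimes\tau)$ is a line bundle of degree
$\lambda$. The zero divisor $F$ of $\pi^*N\to\omega_\pi\otimes\tau$ therefore
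satisfies
$$\omega_\pi\cdot F=7\lambda-2\lambda=\delta\, .$$

Suppose $\tau$ is trivial on the component $E_1$ of a fiber $E_1\cup E_2$. The
section of $\omega\otimes\tau$ on this fiber is the regular differential on
$E_1$ extended by zero. In the versal deformation, $\tau$ stays trivial on
$E_1$ along the boundary, so the section vanishes on the divisor swept out by
$E_2$. Hence $F\geq eE_2$, where $xy=\varpi^e$ is the equation of the node in
$\cX$.

If this happens in every reducible fiber, the vertical part of $F$ contributes
at least $\delta$ to $\omega_\pi\cdot F$. The horizontal part has degree $2$
over $B$ and contributes positively by (K), a contradiction.
\end{proof}

\begin{lemma}\label{together}
Let $Z\subset\mm_{g,n}$ be a subvariety with $t(Z)=0$ which meets $\cM_{g,n}$.
If two markings $P_1,P_2$ lie on the same component of every curve in $Z$,
then $\dim Z\leq g$.
\end{lemma}

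\begin{proof}
Pass to a nonsingular alteration of $Z$. On the family of Jacobians, let
$\Theta$ be the class of the Poincar\'e bundle restricted to the diagonal.
Then $[N]^*\Theta=N^2\Theta$. By Deninger and Murre \cite{DM}, the eigenvalues
of $[N]^*$ on rational Chow groups are $N^i$ with $0\leq i\leq 2g$, so
$\Theta^{g+1}=0$. The bundle $\OO(P_1-P_2)$ has multidegree $0$, and the
corresponding section pulls $\Theta$ back to $\pm(\psi_1+\psi_2)$. Now apply
(K).
\end{proof}

\subsection{The case $f=0$}

\begin{proposition}\label{rankzero}
If $Z\subset\tH^k_g(\mu)$ is large in $V_0$, its generic curve is abelian.
\end{proposition}

\begin{proof}
We use induction on $2g-2+n$, and suppose that the generic curve is not
abelian. The proof has four steps.

\vspace{5pt}
\noindent{\bf Step 1: the root.}
Let $D$ be a component of the boundary of $Z$. It has dimension $g-3+n$. By
\eqref{tight}, $D$ is tight and has exactly one polar vertex. So every node of
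its generic curve is twisted, with lower branch on the polar vertex. The
families at the other vertices are large, hence abelian by induction.

Every node of every curve in $Z$ persists along some such $D$, since it is
locally preserved by a single equation. By (A), the node is twisted, its twist
is divisible by $k$, and all vertices on its upper side are abelian. Again by
(A), every curve in $Z$ has a vertex which is not abelian. That vertex lies on
the lower side of every node, so it is unique. We call it the {\em root}.

All markings with $k\nmid m_i$ lie on the root. By \eqref{posleg}, the root
carries at least one marking. A root of genus $0$ carries at least two
markings with $k\nmid m_i$. On a singular curve, a root with $e(v)=0$ has
$(g_v,n_v)=(0,3)$ or $(1,2)$, and therefore meets exactly one node.

\vspace{5pt}
\noindent{\bf Step 2: a tight boundary family in which the root moves.}
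For $n=1$ and $g\geq 2$, the map $\cH^k_g(\mu)\to\cM_g$ has finite fibers.
Together with (L), this shows that every large subvariety of positive
dimension meets the boundary, for any $n$.

Suppose $\dim Z\leq 1$. The case $g=0$ is impossible. If $g=1$, then $Z$ is a
whole fiber over $\mm_{1,1}$, so $\mu=0$ and the curves are abelian. If
$(g,n)=(2,1)$, then Lemma \ref{torsion} gives a curve with two roots. Hence
$\dim Z\geq 2$.

Let $D$ be a boundary component of $Z$, and suppose its root has $e=0$. There
is then one other vertex. Its family is large of positive dimension, so it
acquires a node. Let $D'$ be a boundary component along which the new node
persists. The lower side of the new node consists of the old root and a
further stable curve with at least two special points. So its genus and its
number of special points have sum at least $4$. By the last statement of Step
1, the root of $D'$ cannot have $e=0$. In either case, $Z$ contains a tight
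subvariety in the boundary whose root has $e>0$.

\vspace{5pt}
\noindent{\bf Step 3: reduction to $e=1$.}
Among such subvarieties, choose $W$ with $e=e(\text{root})$ minimal. Let $Y$
be the family at its root. Let $h$ be a marking and $j$ a branch of a node on
the root, so $a_h>0>a_j$. Multiply \eqref{psi} for $Y$ by $\psi_h^{e-1}$. By
(K), there is a divisor $D$ in a finite cover of $Y$ with
$$\gamma_D(j)>\gamma_D(h)\qquad\text{and}\qquad\psi_h^{e-1}\cdot D>0\, .$$
Replace the factor $Y$ of $W$ by $D$. By Lemma \ref{jump} and \eqref{tight},
the result is again tight, and the curve over $D$ has exactly two polar
vertices. One of them is the new root. By minimality, the new root has $e=0$,
so it meets only one node, which is a node of the curve over $D$.

Thus $j$ lies on the other polar vertex. That vertex is the neighbor of the
new root, because any vertex between them would also be polar. All remaining
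vertices over $D$ are higher. Since $h$ is lower than $j$, it lies on the new
root, which does not vary. So $\psi_h$ is numerically trivial on $D$, and
$e=1$.

\vspace{5pt}
\noindent{\bf Step 4: the curve $Y$.}
There are three possibilities for $(g_v,n_v)$ at the root of $W$.

\vspace{5pt}
\noindent$\bullet$ {\em Type $(0,4)$.} Here $Y=\mm_{0,4}$. Two markings with
$k\nmid m_i$ are separated at some point of $Y$, contrary to Step 1.

\vspace{5pt}
\noindent$\bullet$ {\em Type $(2,2)$.} Both $a_h$ and $a_j$ are divisible by
$k$, and $\tau_v$ is nontrivial. If $Y\to\mm_2$ is not constant, Lemma
\ref{torsion} gives a curve with two roots. If it is constant, the two special
points collide at the point $D$ of Step 3. The genus $2$ component then
carries no marking, so it is abelian, and $\tau_v$ is trivial. Both
conclusions are impossible.

\vspace{5pt}
\noindent$\bullet$ {\em Type $(1,3)$.} The underlying curve is a fixed
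supersingular elliptic curve $E$. Take $q_j$ as the origin. Let $c_1,c_2$ be
the orders of the $k$-differential at the other special points $Q_1,Q_2$. Then
$c_1+c_2=k\beta$ for an integer $\beta>0$, and $Y$ is the image of a component
$B$ of
$$\{c_1Q_1+c_2Q_2=0\}\subset E^2\, .$$
At a point of $B$ with $Q_1=Q_2$, the elliptic component of the stable limit
carries no marking, so it is abelian. Therefore, on $B$,
\begin{equation}\label{collide}
Q_1=Q_2\quad\Longrightarrow\quad\beta Q_1=0\, .
\end{equation}

Suppose $k$ divides $c_1$ and $c_2$. The function $Q_1-Q_2$ is not constant on
$B$, so it has a zero. By \eqref{collide}, the constant
$(c_1/k)Q_1+(c_2/k)Q_2$ vanishes. The root is then abelian, a contradiction.

Hence $Q_1,Q_2$ are markings with $k\nmid c_1,c_2$. They are never separated,
so the nonconstant functions $Q_1$ and $Q_2$ have the same zeros on $B$. In
particular, $B$ contains the origin. Write $c_i=dc_i'$ with $d=\gcd(c_1,c_2)$.
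Then
$$B=\{(c_2'T,-c_1'T)\ |\ T\in E\}\, ,$$
and $c_1',c_2'$ kill the same points of $E$. So both are powers of $p$ up to
sign. Let $N=c_1'+c_2'>0$. If $p\nmid N$, then \eqref{collide} for $T$ of
order $N$ gives $N\mid\beta$. Since $dN=k\beta$, we get $k\mid d$, which is
false. So $p\mid N$, which forces $c_1'=c_2'=1$.

Finally, Lemma \ref{together} applied to $Z$ gives $g-2+n\leq g$. So $Q_1,Q_2$
are the only markings, and $c_1=c_2=k(g-1)$. This contradicts $k\nmid c_1$.
\end{proof}

\subsection{Proof of Theorem \ref{allk}}
Let $Z$ be large in $V_f$. We show by induction on $f$ that $\mu/k$ is a
holomorphic integer vector and that $Z\subset\hh_g(\mu/k)$. Since all
$m_i>-k$, the case $f=0$ is Proposition \ref{rankzero}.

Let $f\geq 1$. By Lemma \ref{descent} and induction, $\mu/k$ is integral and
holomorphic, and the $k$-torsion bundle
$$\tau=\omega\Big(-\sum_i(m_i/k)P_i\Big)$$
is trivial at the generic points of $Z\cap V_{f-1}$. These points lie in
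$\cM_{g,n}$. So the generic order of $\tau$ on $Z$ is a power of $p$, which
finishes the proof if $p\nmid k$.

Suppose $\tau$ is generically nontrivial, and let $\tau'$ be a power of $\tau$
of order $p$. The logarithmic derivative of a trivialization of $(\tau')^p$ is
a regular differential $\theta$, fixed by $\Car$. It is generically nonzero,
and vanishes wherever $\tau'$ is trivial. Let $\Lambda\cong\FF_p^f$ be the
space of Frobenius invariants in $H^1(\OO)$ of the geometric generic curve. By
\cite{Ser1}, Serre duality gives a nonzero functional
$$\langle\,\cdot\,,\theta\rangle:\Lambda\to\FF_p\, .$$
Choose a finite normal cover $S\to Z$ over which the elements of $\Lambda$ are
rational sections of $R^1\pi_*\OO$. The invariants form an \'etale scheme over
$S$. So the elements of $\Lambda$ regular along a prime divisor $D$ form a
subspace whose dimension is the generic $p$-rank on $D$.

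\vspace{5pt}
\noindent$\bullet$ {\em Let $f\geq 2$.} If the $p$-rank drops along $D$, it
drops to $f-1$, and $\theta$ vanishes on $D$. The subspace regular along $D$
is then the kernel of $\langle\,\cdot\,,\theta\rangle$. A nonzero element of
the kernel is thus regular along every divisor, and hence on all of $S$. As a
nonzero section of a separated \'etale group scheme, it vanishes nowhere. So
$Z\cap V_0$ is empty, contrary to Lemma \ref{descent}.

\vspace{5pt}
\noindent$\bullet$ {\em Let $f=1$.} Since $t(Z)=1$, there is a prime divisor
$D$ whose generic curve has toric rank $1$. Its normalized components have
$p$-rank $0$, and $\df(D)=1$ by Proposition \ref{main}. If it has an untwisted
node, the whole twist is zero. Otherwise, every node joins the unique polar
vertex to a nonpolar one. Since
$$\dim D=g-2+n=\sum_v(g_v-2+n_v)-1\, ,$$
the families at the nonpolar vertices are large in $V_0$, and are abelian by
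Proposition \ref{rankzero}. In both cases the twist is divisible by $k$.

Work over a discrete valuation ring above $D$, and let $s$ trivialize $\tau^k$
on the generic fiber. By the local form in Lemma \ref{limit}, after a ramified
extension we have $\dv(s)=kT$ with $T$ Cartier. Then $\tau(-T)$ has
multidegree $0$, and so extends $\tau$ as a torsion bundle of the same order.
The generalized Jacobian of the special fiber has no points of order $p$. So
the extension is trivial on the special fiber, and $\theta$ vanishes along
$D$. But the $p$-rank on $D$ is $1$, so all of $\Lambda$ is regular along $D$.
The functional $\langle\,\cdot\,,\theta\rangle$ must then vanish, a
contradiction.

\vspace{5pt}
Hence $\tau$ is generically trivial and $Z\subset\hh_g(\mu/k)$. \qed

\end{document}
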